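\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\That}{\widehat{T}}
\newcommand{\AT}{A^{\widehat{T}}_\star}
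\newcommand{\KK}{\mathsf{K}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Chow theory of $T$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow homology of every variety with a torus action, and the Chow cohomology ring of every complete one. The results are integral, cover the ordinary and equivariant theories, and hold for any complexity and any singularities. A cohomology class is a Minkowski weight with values in the Chow rings of strata of smooth quotients, subject to three linear conditions. The product is given by a positive fan displacement rule. The same method identifies the logarithmic Chow ring of a simple normal crossings pair with a ring of tropical cycles, multiplied by a signed displacement rule. As applications we obtain the Chow cohomology of all complete horospherical varieties, and prove that products of nef classes are nef in complexity at most three. This bound is sharp.
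\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The Chow theory of a toric variety can be read off from its fan. A variety with an action of a smaller torus has a description which is partly polyhedral and partly geometric \cite{AH,AHS}, and one would like to assemble its Chow theory from these two ingredients. Carocci, Monin and Nabijou \cite{CMN} do this for toric variety bundles, and name general $T$-varieties as the goal. We treat the general case.

\subsection{Results} Let a torus $T$ act on a variety $X$. The \textbf{complexity} of $X$ is the codimension of a general orbit. Since the action may be trivial, any description of the Chow theory of $X$ must take some Chow rings as input. Our inputs are the Chow rings of finitely many smooth projective varieties, which parametrise orbits or pairs of orbits.

We proceed in two steps. We first study \textbf{toroidal families}
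\[ p\colon Y\to B. \]
These are families of toric varieties over a smooth base which degenerate along a simple normal crossings divisor, in a way prescribed by a fan $\Sigma$. They include toric variety bundles, logarithmic modifications and the components of logarithmic expansions. We then cover $X$ by flat toroidal families and determine which classes descend. The main result is Theorem~\ref{thm:main}. Table~1 gives an overview. All statements in it hold with $\Z$ coefficients, and none restricts the singularities of $X$ or $\Sigma$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Object & Description & Result & Assumptions & Example\\ \hline\hline
$A_\star(B'\times_BY)$ & generators and relations & Theorem~\ref{thm:presentation} & none & \\ \hline
$A^\star Y$ & Minkowski weights & Theorem~\ref{thm:weights} & $\Sigma$ proper & \ref{ex:weights}\\ \hline
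$A^\star Y$ & positive product rule & Theorem~\ref{thm:product} & $\Sigma$ proper, flat & \ref{ex:product}\\ \hline
$A^\star Y$ & signed product rule & Theorem~\ref{thm:signed} & $\Sigma$ proper & \ref{ex:signed}\\ \hline
$A^\star X$ & ring of matched weights & Theorem~\ref{thm:main} & $X$ complete & \ref{ex:main}\\ \hline
$A_\star X$ & generators and relations & Theorem~\ref{thm:homology} & none & \\ \hline
$A^\star_TX$, $A_\star^TX$ & as above & Theorem~\ref{thm:equivariant} & as above & \\ \hline
\end{tabular}

\smallskip\textsc{Table 1.} Overview of the results
\end{center}

\subsection{Background} The closest earlier results are the following.
\begin{itemize}
\item In complexity zero, Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS} prove the K\"unneth property and Kronecker duality; see also \cite{Totaro}. Fulton and Sturmfels \cite{FS} deduce the description by Minkowski weights and prove the fan displacement rule. Payne \cite{Payne} computes the equivariant cohomology using Kimura's descent theorem \cite{Kimura}, on which we also rely.
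\item In complexity one, N{\o}dland \cite{Nodland} presents the Chow groups of complete rational $T$-varieties, and Dighe and Mallick \cite{DM} study the equivariant groups. Laface, Liendo and Moraga \cite{LLM} and Botero \cite{Botero} describe Chow rings in the rational, contraction-free case. Botero does so by generalised Minkowski weights.
\item In higher complexity, \cite{CMN} introduces weights with values in the Chow groups of the base, and covers families which neither degenerate nor contract. For the equivariant theory with $\Q$ coefficients there are also general localisation theorems \cite{Brion,Gonzales}.
\item For normal crossings pairs, Pandharipande, Ranganathan, Schmitt and Spelier \cite{PRSS} give additive generators of the logarithmic Chow ring and formulas for their products. Balancing conditions are known for curves \cite{GS,Dodwell} and for the numerical multiplicities of tropicalisations \cite{Gross}.
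\end{itemize}

\subsection{Highlights} Four features are absent from the theory of bundles.

\subsubsection{Restriction condition (Section~\ref{sec:weights})} Each cone $\sigma\in\Sigma$ gives a stratum $Y(\sigma)\subseteq Y$, which lies over a stratum $D_\sigma\subseteq B$. The weight of a class $\gamma\in A^\star Y$ is
\[ W(\sigma)=p_\star(\gamma\cap[Y(\sigma)])\in A^\star D_\sigma. \]
The values thus lie in different rings. They satisfy a balancing condition, but this does not characterise them, because pushforward between strata is not injective. A second condition prescribes the restriction of $W(\sigma)$ to each boundary divisor of $D_\sigma$. Together the two are sufficient.

\subsubsection{K\"unneth property (Section~\ref{sec:kunneth})} For a bundle, $A_\star(B'\times_BY)$ is the tensor product of $A_\star B'$ and $A_\star Y$ over $A^\star B$ \cite{CMN}. This fails for degenerating families, where $A_\star Y$ need not even be generated by strata over $A^\star B$. The replacement is a tensor product over the whole system of strata of the base, in which pushforward on one factor is traded for Gysin pullback on the other.

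\subsubsection{Signs in the product rule (Section~\ref{sec:product})} If $p$ is flat, it is enough to displace the fan in the fibre direction, and the resulting rule is positive. For a logarithmic modification there is no fibre direction, and the base cannot be moved. We instead displace a tripod in the plane for each boundary divisor, and count intersections with signs.

\subsubsection{Matching condition (Section~\ref{sec:general})} Different families of orbits in $Y$ can have the same image in $X$. A weight descends to $X$ exactly when its values on any two such families agree, after a correction by indices of stabilisers. Finitely many pairs of families suffice.

\subsection{Applications} Section~\ref{sec:applications} contains three applications. The first two go beyond those proposed in \cite{CMN}.

First, we identify the logarithmic Chow ring of a simple normal crossings pair with a ring of tropical cycles. Unlike an expression in generators, the tropical cycle of a class is unique. We also obtain the balancing conditions for subschemes of any dimension in any component of a logarithmic expansion. Such components need not be toric variety bundles \cite{CN}.

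Second, we compute the Chow cohomology ring of every complete horospherical variety from its coloured fan. The toroidal case is in \cite{CMN}.

The third application concerns a question of Grothendieck: is the product of two nef classes nef? The answer is yes for toric varieties \cite{FS} and smooth spherical varieties \cite{Li}, and no for certain abelian fourfolds \cite{DELV}. Theorem~\ref{thm:nef} shows that it is yes for all complete $T$-varieties of complexity at most three, whatever their dimension.

\subsection*{Conventions and notation} Schemes are separated and of finite type over an algebraically closed field of characteristic zero. Varieties are integral but need not be normal. We write $A_\star$ for Chow groups and $A^\star$ for operational Chow cohomology \cite{Fulton}, and identify the two on smooth schemes. The equivariant theories are those of \cite{EG}. For a cone $\sigma$ we write $\sigma^\circ$ for its relative interior and $N_\sigma$ for the lattice generated by its lattice points. The notation $\sigma\succ\tau$ means that $\tau$ is a facet of $\sigma$. In that case $n_{\sigma\tau}\in\sigma$ is a lattice point generating $N_\sigma/N_\tau$.

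\section{Toroidal families}\label{sec:setup}

\subsection{Construction} Let $B$ be a smooth variety and let $D_1,\ldots,D_r\subseteq B$ be smooth divisors meeting transversally, with union $D$. For $I\subseteq\{1,\ldots,r\}$ put
\[ D_I=\bigcap_{i\in I}D_i,\qquad D_I^\circ=D_I\setminus\bigcup_{i\notin I}D_i. \]
These strata may be disconnected. Let $U\subseteq\Aaff^r$ be the open toric subvariety whose fan consists of the orthants $\R^I_{\geq0}$ with $D_I\neq\emptyset$. Its strata are denoted $U_I$ and $U_I^\circ$.

Let $N$ be a lattice of rank $n$, with dual $M$ and torus $T$. Put $\Nh=N\oplus\Z^r$, with dual $\Mh$ and torus $\That=T\times\Gm^r$. Let $\pi\colon\Nh\to\Z^r$ be the projection and $e_1,\ldots,e_r\in\Mh$ its components.

\begin{definition} \textbf{Toroidal data} over $(B,D)$ consist of:
\begin{enumerate}
\item \textbf{Fan.} A fan $\Sigma$ in $\Nh$ such that $\pi$ sends each cone into a cone of the fan of $U$.
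\item \textbf{Mixing collection.} Line bundles $L(m)$ on $B$ for $m\in\Mh$, multiplicative in $m$, with $L(e_i)=\OO_B(D_i)$. We put $\delta(m)=c_1(L(m))$.
\end{enumerate}
\end{definition}

The fan gives a toric morphism $Z\to U$. The mixing collection gives a $\That$-torsor $P\to B$, on which functions of weight $m$ are sections of $L(m)$. The sections defining the $D_i$ give an equivariant surjection $P\to U$, which is smooth by transversality. The associated \textbf{toroidal family} is
\[ p\colon Y=(P\times_UZ)/\That\to B. \]
Locally on $B$ it is a pullback of $Z\to U$. The torus $T$ acts on $Y$ through $Z$, and there is a smooth morphism $Y\to[Z/\That]$. For $r=0$ these are the toric variety bundles of \cite{CMN} over a smooth base.

\subsection{Strata} For $\sigma\in\Sigma$ let $I(\sigma)=\{i:e_i|_\sigma\neq0\}$ and put $D_\sigma=D_{I(\sigma)}$. The orbit $Z^\circ(\sigma)$ and its closure $Z(\sigma)$ pull back to strata $Y^\circ(\sigma)\subseteq Y(\sigma)\subseteq Y$. The map $Y^\circ(\sigma)\to D_\sigma^\circ$ is a torsor under the torus with lattice $(N\oplus\Z^{I(\sigma)})/N_\sigma$. Its relative dimension is
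\[ \ell(\sigma)=n+|I(\sigma)|-\dim\sigma. \]
Over each component of $D_\sigma$ the stratum $Y(\sigma)$ is again a toroidal family. To see this, use the star fan of $\sigma$ and split the surjection $\Nh/N_\sigma\to\Z^r/\Z^{I(\sigma)}$.

We call $\Sigma$ \textbf{proper} if its support is the preimage of the support of the fan of $U$. Equivalently, $p$ is proper. We call $\Sigma$ and $Y$ \textbf{flat} if $\pi(\sigma)=\R^{I(\sigma)}_{\geq0}$ for all $\sigma$.

Suppose that $\Sigma$ is flat. Then $T$ acts transitively on the fibres of $Y^\circ(\sigma)\to D^\circ_\sigma$. We write $H_\sigma\subseteq T$ for the stabiliser, which may be disconnected. Moreover $\ell(\sigma)=n-\operatorname{rk}(N\cap N_\sigma)$, so that
\begin{equation}\label{eq:monotone} \ell(\sigma')\leq\ell(\sigma)\quad\text{whenever }\sigma'\supseteq\sigma. \end{equation}

\subsection{Chow theories} Let $V$ be smooth and let $S,S'$ be schemes over $V$. Classes $\alpha\in A_\star S$ and $\beta\in A_\star S'$ have a \textbf{refined product}
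\[ \alpha\times_V\beta=\Delta_V^!(\alpha\times\beta)\in A_\star(S\times_VS'). \]
We use its standard properties \cite[Chapters 6, 8, 17]{Fulton}. In each variable it commutes with proper pushforward, flat pullback, refined Gysin maps and operational classes, and hence with other refined products. If $S'\to V$ is flat then $\alpha\times_V[S']$ is the flat pullback of $\alpha$. If $\iota\colon V'\hookrightarrow V$ is a smooth closed subscheme then $\alpha\times_V[V']=\iota^!\alpha$, and
\begin{equation}\label{eq:projection} (\iota_\star\alpha')\times_V\beta=\iota_\star(\alpha'\times_{V'}\iota^!\beta)\qquad\text{for }\alpha'\in A_\star(S\times_VV'). \end{equation}
All of this holds equivariantly, by passing to mixed spaces.

A proper morphism $X'\to X$ is an \textbf{envelope} if every subvariety of $X$ is the birational image of a subvariety of $X'$. Envelopes are stable under base change. We need two general results.

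\begin{theorem}[{\cite[Theorem 1]{FMSS}, \cite[Theorem 2.1]{Brion}}]\label{thm:generators} Let a torus $T$ with character lattice $M$ act on a scheme $X$. Then $A_\star X$ is generated by the classes of invariant subvarieties. The $\Sym M$-module $A^T_\star X$ is generated by these classes, and its relations are generated by $[\dv f]=m\cdot[V]$, for $f$ a rational eigenfunction of weight $m$ on an invariant subvariety $V$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.8 and 2.3]{Kimura}}]\label{thm:kimura} For an envelope $X'\to X$ the sequences
\begin{gather*} A_\star(X'\times_XX')\xrightarrow{\pr_{1\star}-\pr_{2\star}}A_\star X'\to A_\star X\to0,\\
0\to A^\star X\to A^\star X'\xrightarrow{\pr_1^\star-\pr_2^\star}A^\star(X'\times_XX') \end{gather*}
are exact. With $\Q$ coefficients they are exact for every proper surjection.
\end{theorem}

By a \textbf{$\That$-scheme over $U$} we mean a $\That$-scheme $S$ with an equivariant map to $U$. We write $S_I$ for the preimage of $U_I$, and $\times_I$ for the equivariant refined product over $U_I$. For $I\subseteq J$ the embedding $U_J\subseteq U_I$ induces maps
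\[ \iota_\star\colon\AT S_J\to\AT S_I,\qquad \iota^!\colon\AT S_I\to\AT S_J. \]
We use the same notation for schemes over $B$, with $D_I$ in place of $U_I$.

For $\tau\in\Sigma$ let $\Mh(\tau)=\tau^\perp\cap\Mh$. The formula for the divisor of a character on $Z(\tau)$ gives
\begin{align}
\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle[Z(\sigma)]&=m\cdot[Z(\tau)] &&\text{in }\AT Z(\tau),\text{ for }m\in\Mh(\tau),\label{eq:div1}\\
\sum_{\sigma\succ\tau}\langle e_i,n_{\sigma\tau}\rangle[Z(\sigma)]&=\iota^![Z(\tau)] &&\text{in }\AT Z(\tau)_{I(\tau)\cup\{i\}},\text{ for }i\notin I(\tau).\label{eq:div2}
\end{align}
Only cones with $i\in I(\sigma)$ contribute to \eqref{eq:div2}, and the others are omitted from all such sums. Both identities pull back to $Y$, where $m$ becomes $\delta(m)$.

\begin{lemma}\label{lem:main-component} Suppose that $\Sigma$ is flat. Let $C$ be a variety with a map $C\to D_\sigma$ whose image meets $D_\sigma^\circ$. Then $[C]\times_{D_\sigma}[Y(\sigma)]$ is the class of the closure of the variety $C\times_{D_\sigma}Y^\circ(\sigma)$. The same holds equivariantly with $U_{I(\sigma)}$ and $Z$ in place of $D_\sigma$ and $Y$.
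\end{lemma}

\begin{proof} The product has dimension $\dim C+\ell(\sigma)$. It restricts to the fundamental class of $C\times_{D_\sigma}Y^\circ(\sigma)$, because $Y^\circ(\sigma)\to D_\sigma$ is smooth. Let $\sigma'\supsetneq\sigma$. If $I(\sigma')=I(\sigma)$ then $\ell(\sigma')<\ell(\sigma)$. Otherwise $C\times_{D_\sigma}Y^\circ(\sigma')$ lies over a proper closed subset of $C$, and \eqref{eq:monotone} applies. In both cases this stratum has dimension less than $\dim C+\ell(\sigma)$.
\end{proof}

\subsection{Toroidal envelopes} Recall that every $T$-variety has a dense invariant open subset of the form $C^\circ\times T/H$, where $T$ acts trivially on $C^\circ$. The next result is a variant of constructions in \cite[Chapter IV]{KKMS} and \cite{AH}. The flattening step follows \cite{AK}.

\begin{proposition}\label{prop:model} Let $T$ act faithfully on a variety $X$. There is a flat toroidal family $Y\to B$, with $B$ projective, and a proper birational equivariant morphism $Y\to X$. Given finitely many invariant morphisms from $X$ to projective varieties, we may assume that their pullbacks to $Y$ factor through $B$.
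\end{proposition}

\begin{proof} We may assume that $X$ is normal. By \cite{Sumihiro} it is open in a complete normal $T$-variety $\overline X$, which is covered by finitely many invariant affine open subsets $X_a$. Choose finitely many nonzero eigenfunctions generating each algebra $\OO(X_a)$, and include among them generators for the ideal of $X_a\setminus X$.

Fix a dense open subset $B^\circ\times T$ of $X$. Each generator has the form $f\chi^m$, with $m\in M$ and $f$ a rational function on $B^\circ$. By resolution of singularities, choose a smooth projective model $B$ of $B^\circ$ on which the given invariant maps are morphisms, and on which every $\dv f$ is supported on a simple normal crossings divisor $D$. Take $L$ to be trivial on $M$. On any toroidal family with these data, $f\chi^m$ is locally a unit times the monomial with exponent
\[ \widehat m=(m,\ord_{D_1}f,\ldots,\ord_{D_r}f)\in\Mh. \]
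Cut the cones $N_\R\times\R^I_{\geq0}$, for $D_I\neq\emptyset$, along all the hyperplanes $\widehat m^\perp$. The $m$ span $M_\R$, so the result is a proper fan $\Sigma$.

Choose a smooth projective subdivision of the fan of $U$ in which every $\pi(\sigma)$ is a union of cones. Replace $(B,D)$ by the corresponding modification and repeat the construction. The new cones are the $\sigma\cap\pi^{-1}(\theta)$, for $\theta$ a cone of the subdivision. The image $\pi(\sigma)\cap\theta$ is a convex union of faces of $\theta$, and hence is a face. We may therefore assume that $\Sigma$ is flat.

Let $y\in Y^\circ(\sigma)$, and choose a valuation ring of the function field which dominates $\OO_{Y,y}$. Since $\overline X$ is complete, this ring contains some $\OO(X_a)$. For a generator $f\chi^m$ of $\OO(X_a)$, the form $\widehat m$ has constant sign on $\sigma^\circ$. It cannot be negative, since then the inverse of the generator would vanish at $y$. So every generator is regular along $Y^\circ(\sigma)$, and vanishes there either identically or nowhere. It follows that $Y\dashrightarrow\overline X$ is a morphism, and that the preimage of $X$ is an open union of strata. This preimage is the toroidal family of a subfan.
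\end{proof}

A flat toroidal family has finitely many orbits over each point of its base. Every invariant subvariety of $X$ is dominated by one of $Y$, so its complexity is at most $\dim B$, which is the complexity of $X$.

\begin{definition} A \textbf{toroidal envelope} of a $T$-scheme $X$ is an equivariant envelope $\rho\colon Y\to X$ in which $Y$ is a finite disjoint union of flat toroidal families, each with a projective base and with a quotient of $T$ as its torus.
\end{definition}

Toroidal envelopes exist. Apply Proposition~\ref{prop:model} to the irreducible components of $X_{\mathrm{red}}$. The resulting map is an isomorphism over a dense invariant open subset, and we continue with the complement by noetherian induction.

\section{K\"unneth property}\label{sec:kunneth}

\noindent\textbf{Assumptions for this section:} $\Sigma$ arbitrary.

\subsection{The K\"unneth map} Put $R=\Sym\Mh$. For $\That$-schemes $S,S'$ over $U$, let $\KK(S,S')$ be the quotient of
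\[ \bigoplus_I\ \AT S_I\otimes_R\AT S'_I \]
by the relations
\begin{equation}\label{eq:tensor} \iota_\star\alpha\otimes\beta=\alpha\otimes\iota^!\beta,\qquad \alpha\otimes\iota_\star\beta=\iota^!\alpha\otimes\beta \end{equation}
for all inclusions $I\subseteq J$. By \eqref{eq:projection}, sending $\alpha\otimes\beta$ to the pushforward of $\alpha\times_I\beta$ defines a map
\[ \kappa\colon\KK(S,S')\to\AT(S\times_US'). \]
It commutes with proper pushforward and with restriction to open subsets.

\begin{theorem}\label{thm:kunneth} For every $\That$-scheme $S$ over $U$, the map $\kappa\colon\KK(S,Z)\to\AT(S\times_UZ)$ is an isomorphism.
\end{theorem}

We prove surjectivity for a larger class of schemes. Call $S'$ \textbf{linear over $U$} if it has a finite filtration by invariant closed subsets whose reduced successive differences have the form $U_I^\circ\times\Gm^e$ as $\That$-schemes over $U$, where $\That$ acts on $\Gm^e$ through characters. Since $\pi$ is surjective, $Z$ and its invariant closed subsets are linear over $U$. If $Z'\to Z$ is given by a subdivision then $Z'\times_ZZ'$ is linear too, because each orbit of $Z'$ maps to an orbit of $Z$ by a split surjection of tori.

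\begin{lemma}\label{lem:surjective} If $S'$ is linear over $U$ then $\kappa$ is surjective.
\end{lemma}

\begin{proof} Let $O=U^\circ_I\times\Gm^e$ be an open stratum of $S'$. By excision and induction on the number of strata, it suffices to show that every class on $S\times_UO$ is the restriction of a class in the image of $\kappa$. Now $S\times_UO$ is open in the equivariant vector bundle $S_I\times\Aaff^e$ over $S_I$. So every class on it is the flat pullback of some $\alpha\in\AT S_I$. This pullback is the restriction of $\alpha\times_I[\overline O]$.
\end{proof}

For injectivity we use a decomposition of the diagonal, in the manner of \cite{ES}.

\begin{lemma}\label{lem:injective} If $\Sigma$ is smooth and proper then $\kappa$ is injective for $S'=Z$.
\end{lemma}

\begin{proof} By Lemma~\ref{lem:surjective} with $S=Z$, the diagonal of $Z\times_UZ$ can be written as
\begin{equation}\label{eq:diagonal} [\Delta]=\sum_\nu\kappa(a_\nu\otimes b_\nu),\qquad a_\nu,b_\nu\in\AT Z_{I_\nu}. \end{equation}
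Since $Z$ is smooth and is proper over $U$, we can define
\[ \psi\colon\AT(S\times_UZ)\to\KK(S,Z),\qquad\psi(\beta)=\sum_\nu\pr_{1\star}(\beta\times_Za_\nu)\otimes b_\nu, \]
where $\pr_{1\star}(\beta\times_Za_\nu)\in\AT S_{I_\nu}$. We claim that $\psi\kappa$ is the identity.

Take $\alpha\in\AT S_J$ and $z\in\AT Z_J$, and put $K_\nu=I_\nu\cup J$. The scheme $U_{K_\nu}$ is open in a representation of $\That$, so the pushforward of $z\times_Za_\nu$ to $U_{K_\nu}$ equals $f_\nu\cdot[U_{K_\nu}]$ for some $f_\nu\in R$. Therefore
\[ \pr_{1\star}\big((\alpha\times_Jz)\times_Za_\nu\big)=\pr_{1\star}\big(\alpha\times_J(z\times_Za_\nu)\big)=f_\nu\,\iota^!\alpha \]
in $\AT S_{K_\nu}$. The relations \eqref{eq:tensor} now give
\[ \psi\kappa(\alpha\otimes z)=\sum_\nu\iota_\star(f_\nu\,\iota^!\alpha)\otimes b_\nu=\sum_\nu f_\nu\,\iota^!\alpha\otimes\iota^!b_\nu=\alpha\otimes\sum_\nu\iota_\star(f_\nu\,\iota^!b_\nu). \]
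To identify the last sum, take the refined product of \eqref{eq:diagonal} with $z$ over the first copy of $Z$, and push forward to $Z_J$ in the second copy. The left side gives $z$. By the same calculation as above, the right side gives $\sum_\nu\iota_\star(f_\nu\,\iota^!b_\nu)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kunneth}] Only injectivity remains. Choose a smooth proper fan $\widetilde\Sigma$ in which every cone of $\Sigma$ is a union of cones. Its toric variety $\widetilde Z$ has an open toric subvariety $Z'$ whose fan subdivides $\Sigma$. Every orbit of $Z$ is the isomorphic image of an orbit of $Z'$, so $Z'\to Z$ is an envelope. The induced maps of mixed spaces are then envelopes as well.

We twice use a commutative diagram of the form
\[ \begin{array}{ccccc}
\KK(S,S_2)&\to&\KK(S,S_1)&\to&\KK(S,S_0)\\
\downarrow&&\downarrow&&\downarrow\\
\AT(S\times_US_2)&\to&\AT(S\times_US_1)&\to&\AT(S\times_US_0)
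\end{array} \]
in which the bottom row is exact, and the top row is a complex whose second map is surjective. If the left vertical map is surjective and the middle one is injective, then the right one is injective.

First take $(S_2,S_1,S_0)=(\widetilde Z\setminus Z',\widetilde Z,Z')$, with the rows given by excision. Lemmas~\ref{lem:surjective} and~\ref{lem:injective} give injectivity for $Z'$. Then take $(S_2,S_1,S_0)=(Z'\times_ZZ',Z',Z)$, with the rows given by Theorem~\ref{thm:kimura}. This gives injectivity for $Z$.
\end{proof}

\subsection{Presentation} Let $B'\to B$ be any morphism and put $B'_\sigma=B'\times_BD_\sigma$.

\begin{theorem}\label{thm:presentation} The map $\alpha\otimes\sigma\mapsto\alpha\times_{D_\sigma}[Y(\sigma)]$ identifies $A_\star(B'\times_BY)$ with the quotient of $\bigoplus_{\sigma\in\Sigma}A_\star B'_\sigma\otimes\sigma$ by the following relations, for all $\tau\in\Sigma$:
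\begin{align}
\sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,\iota^!\alpha\otimes\sigma&=(\delta(m)\cap\alpha)\otimes\tau &&\text{for }m\in\Mh(\tau),\ \alpha\in A_\star B'_\tau,\label{eq:rel1}\\
\sum_{\sigma\succ\tau}\langle e_i,n_{\sigma\tau}\rangle\,\iota^!\alpha\otimes\sigma&=\iota_\star\alpha\otimes\tau &&\text{for }i\notin I(\tau),\ \alpha\in A_\star B'_{I(\tau)\cup\{i\}}.\label{eq:rel2}
\end{align}
\end{theorem}

\begin{proof} Apply Theorem~\ref{thm:kunneth} to $S=P\times_BB'$. Then $\AT S_I=A_\star B'_I$, with $R$ acting through $\delta$, and $\AT(S\times_UZ)=A_\star(B'\times_BY)$. Since $P\to U$ is smooth, $\kappa(\alpha\otimes[Z(\sigma)])=\alpha\times_{D_\sigma}[Y(\sigma)]$. So we must identify $\KK(S,Z)$ with the stated quotient $Q$.

By \eqref{eq:div1}, \eqref{eq:div2} and \eqref{eq:tensor}, the assignment $\alpha\otimes\sigma\mapsto\alpha\otimes[Z(\sigma)]$ defines a map $Q\to\KK(S,Z)$. By Theorem~\ref{thm:generators}, $\AT Z_I$ is generated by the $[Z(\tau)]$ with $I\subseteq I(\tau)$, subject to \eqref{eq:div1}. By \eqref{eq:rel1} we therefore have maps
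\[ A_\star B'_I\otimes_R\AT Z_I\to Q,\qquad\alpha\otimes[Z(\tau)]\mapsto\iota^!\alpha\otimes\tau. \]
These give the inverse, provided that they respect \eqref{eq:tensor}. The second relation holds by functoriality of $\iota^!$.

For the first we may take $J=I\cup\{i\}$, $\alpha\in A_\star B'_J$ and $\beta=[Z(\tau)]$. Let $\alpha'$ be the Gysin pullback of $\alpha$ to $B'_{I(\tau)\cup\{i\}}$. If $i\in I(\tau)$, the self-intersection formula shows that both sides map to $(\delta(e_i)\cap\alpha')\otimes\tau$. If $i\notin I(\tau)$, the left side maps to $\iota_\star\alpha'\otimes\tau$ by transversality. By \eqref{eq:div2}, the right side maps to the other side of \eqref{eq:rel2} for $\alpha'$.
\end{proof}

\section{Minkowski weights}\label{sec:weights}

\noindent\textbf{Assumptions for this section:} $\Sigma$ proper, except in Definition~\ref{def:weight}.

\begin{definition}\label{def:weight} A \textbf{Minkowski weight of codimension $k$} on $Y$ assigns to each $\sigma\in\Sigma$ a class
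\[ W(\sigma)\in A^{k-\ell(\sigma)}D_\sigma, \]
subject to two conditions at every $\tau\in\Sigma$.
\begin{enumerate}
\item \textbf{Balancing.} For $m\in\Mh(\tau)$ we have
\[ \sum_{\sigma\succ\tau}\langle m,n_{\sigma\tau}\rangle\,\iota_\star W(\sigma)=\delta(m)\cdot W(\tau)\qquad\text{in }A^\star D_\tau. \]
\item \textbf{Restriction.} For $i\notin I(\tau)$ we have
\[ \sum_{\sigma\succ\tau}\langle e_i,n_{\sigma\tau}\rangle\,\iota_\star W(\sigma)=W(\tau)|_{D_\tau\cap D_i}\qquad\text{in }A^\star(D_\tau\cap D_i). \]
\end{enumerate}
These weights form a group $\MW^k(Y)$.
\end{definition}

\begin{maintheorem}\label{thm:weights} For $\gamma\in A^kY$ put $W_\gamma(\sigma)=p_\star(\gamma\cap[Y(\sigma)])\in A^\star D_\sigma$. Then $\gamma\mapsto W_\gamma$ is an isomorphism
\[ A^kY\cong\MW^k(Y). \]
\end{maintheorem}

For $r=0$ there is no restriction condition, and this is \cite[Theorem A]{CMN}.

\begin{example}\label{ex:weights} Take $n=r=1$ and the following flat fan, with $\pi$ the vertical coordinate.
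\[ \begin{tikzpicture}[scale=1.1]
\fill (0,0) circle (1.5pt);
\draw[->] (0,0)--(2,0) node[right]{$\tau_+$};
\draw[->] (0,0)--(-2,0) node[left]{$\tau_-$};
\draw[->] (0,0)--(0,1.6) node[above]{$\tau_0$};
\draw[->] (0,0)--(1.5,1.5) node[above right]{$\tau_1$};
\node at (1.3,0.5){$\sigma_+$};\node at (0.45,1.15){$\sigma_0$};\node at (-1,0.8){$\sigma_-$};
\end{tikzpicture} \]
The rays $\tau_\pm,\tau_0,\tau_1$ are generated by $(\pm1,0),(0,1),(1,1)$. Then $Y$ is the blowup of a $\PP^1$-bundle over $B$ along a copy of $D$. Put $h=\delta(1,0)$. A weight of codimension $k$ has values $w\in A^{k-1}B$ at the origin, $w_\pm\in A^kB$ on $\tau_\pm$, and $w_0,w_1\in A^{k-1}D$ on $\tau_0,\tau_1$. The conditions reduce to
\[ w_+-w_-+\iota_\star w_1=hw,\quad w_0+w_1=w|_D,\quad W(\sigma_\pm)=w_\pm|_D,\quad W(\sigma_0)=w_-|_D+hw_0. \]
So $w,w_-,w_1$ can be chosen freely, in agreement with the projective bundle and blowup formulas. Balancing alone would allow us to add any class in the kernel of $\iota_\star\colon A^kD\to A^{k+1}B$ to the values on all three maximal cones.
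\end{example}

The passage from the K\"unneth property to duality follows \cite[Theorem 3]{FMSS} and \cite{CMN}.

\begin{proof}[Proof of Theorem~\ref{thm:weights}] Pull back \eqref{eq:div1} and \eqref{eq:div2} to $Y$, cap with $\gamma$ and push forward. This shows that $W_\gamma$ is a Minkowski weight.

Conversely let $W\in\MW^k(Y)$. For any $B'\to B$ define
\[ h_W\colon A_\star(B'\times_BY)\to A_{\star-k}B',\qquad\alpha\otimes\sigma\mapsto\iota_\star(W(\sigma)\cap\alpha). \]
By \eqref{eq:projection}, the balancing condition implies that $h_W$ respects \eqref{eq:rel1}, and the restriction condition implies that it respects \eqref{eq:rel2}. So $h_W$ is well defined by Theorem~\ref{thm:presentation}. It commutes with proper pushforward, flat pullback and refined Gysin maps in $B'$, since these act on $\alpha\otimes\sigma$ through $\alpha$.

A morphism $f\colon B'\to Y$ has a graph $\Gamma_f\colon B'\to B'\times_BY$. This is a closed embedding, compatible with base change in $B'$. Therefore
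\[ \gamma_W\cap\alpha=h_W(\Gamma_{f\star}\alpha),\qquad\alpha\in A_\star B', \]
defines an operational class $\gamma_W\in A^kY$.

We compute the weight of $\gamma_W$ by taking $B'=Y(\sigma)$ and pushing forward along $Y(\sigma)\to D_\sigma$. The graph pushes forward to the class $[D_\sigma]\otimes\sigma$ on $D_\sigma\times_BY$, so
\[ p_\star(\gamma_W\cap[Y(\sigma)])=h_W([D_\sigma]\otimes\sigma)=W(\sigma). \]
Finally suppose that $W=W_\gamma$. For $\beta=\alpha\times_{D_\sigma}[Y(\sigma)]$ we have
\[ \pr_{1\star}(\gamma\cap\beta)=\iota_\star\big(\alpha\times_{D_\sigma}p_\star(\gamma\cap[Y(\sigma)])\big)=h_W(\beta). \]
These classes generate $A_\star(B'\times_BY)$, so we may take $\beta=\Gamma_{f\star}\alpha$. This gives $\gamma\cap\alpha=\gamma_W\cap\alpha$.
\end{proof}

\section{Product rules}\label{sec:product}

\noindent\textbf{Assumptions for this section:} $\Sigma$ proper, and also flat in Theorem~\ref{thm:product}.

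\smallskip\noindent We write $W_1W_2$ for the weight of the cup product of the classes with weights $W_1$ and $W_2$. Call $v\in N$ \textbf{generic} if it lies in no proper subspace of $N_\R$ of the form $N_\R\cap(N_{\sigma_1}+N_{\sigma_2})_\R$.

\begin{maintheorem}\label{thm:product} Suppose that $\Sigma$ is flat, and let $v\in N$ be generic. Then
\[ (W_1W_2)(\tau)=\sum_{(\sigma_1,\sigma_2)}c_{\sigma_1\sigma_2}\,\iota_\star\big(W_1(\sigma_1)\cdot W_2(\sigma_2)\big), \]
where the sum is over pairs of cones $\sigma_1,\sigma_2\supseteq\tau$ such that
\begin{enumerate}
\item $\sigma_1^\circ\cap(\sigma_2^\circ+v)\neq\emptyset$;
\item $N_{\sigma_1}\cap N_{\sigma_2}=N_\tau$.
\end{enumerate}
For such a pair $I(\sigma_1)$ and $I(\sigma_2)$ are the same set $I$. The product is taken in $A^\star D_I$, and
\[ c_{\sigma_1\sigma_2}=[N\oplus\Z^I:N_{\sigma_1}+N_{\sigma_2}]. \]
\end{maintheorem}

\begin{example}\label{ex:product} In Example~\ref{ex:weights} take $v=1$. The pairs which contribute at the origin are $(\tau_+,0)$, $(0,\tau_-)$ and $(\tau_1,\tau_0)$. At $\tau_1$ they are $(\sigma_+,\tau_1)$ and $(\tau_1,\sigma_0)$. All indices equal one, so
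\[ (WW')(0)=w_+w'+ww'_-+\iota_\star(w_1w_0'),\qquad(WW')(\tau_1)=W(\sigma_+)w_1'+w_1W'(\sigma_0). \]
\end{example}

\subsection{Degenerating the diagonal} Both product rules come from formulas for the diagonal.

\begin{lemma}\label{lem:diagonal} Suppose that in $\AT(Z(\tau)\times_UZ(\tau))$ we have
\[ \Delta_\star[Z(\tau)]=\sum c\,[Z(\sigma_1)]\times_J[Z(\sigma_2)], \]
with integers $c$ and sets $I(\tau)\subseteq J\subseteq I(\sigma_1)\cap I(\sigma_2)$. Then
\[ (W_1W_2)(\tau)=\sum c\,\iota_\star\big(\iota_\star W_1(\sigma_1)\cdot\iota_\star W_2(\sigma_2)\big), \]
where each product is taken in the corresponding $A^\star D_J$.
\end{lemma}

\begin{proof} Let $\gamma_j$ be the class with weight $W_j$. Pull the identity back to $Y(\tau)\times_BY(\tau)$, cap with $\pr_1^\star\gamma_1\cdot\pr_2^\star\gamma_2$ and push forward to $D_\tau$. The left side gives $p_\star(\gamma_1\gamma_2\cap[Y(\tau)])$. On the right, both operations commute with $\times_{D_J}$.
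\end{proof}

The next calculation goes back to \cite{KSZ} and \cite[Lemma 4.4]{FS}; see \cite{Wu} for a related extension. We need it for vectors which are not generic in the ambient lattice, so we include the proof.

\begin{lemma}\label{lem:degeneration} Let $Z'$ be a toric variety with lattice $N'$. Let $N_0\subseteq N'$ be a saturated sublattice with torus $T_0$, and let $w\in N'$. Let $\Gcal\subseteq Z'\times\Aaff^1$ be the closure of $\{(t^wg,t):g\in T_0,\ t\in\Gm\}$. The fibre of $\Gcal$ over $1$ is the closure of $T_0$. The cycle of the fibre over $0$ is
\[ \sum_\sigma\big|\big(N'/(N_0+N_\sigma)\big)_{\mathrm{tors}}\big|\cdot[\overline{T_0z_\sigma}], \]
summed over the cones $\sigma$ such that $\sigma^\circ$ meets $w+(N_0)_\R$ in exactly one point. Here $z_\sigma$ is the distinguished point of the orbit of $\sigma$.
\end{lemma}

\begin{proof} The family is a product over $\Gm$, which gives the first claim. The normalisation of $\Gcal$ is toric with lattice $N_0\oplus\Z$. Its fan is the preimage of the fan of $Z'\times\Aaff^1$ under $(u,s)\mapsto(u+sw,s)$. The rays with $s>0$ correspond to the cones $\sigma$ in the statement.

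If such a ray has primitive generator $(u,s)$, then $t$ vanishes to order $s$ on its divisor. The dense orbit of this divisor has lattice $\Lambda=(N_0\oplus\Z)/\Z(u,s)$, and it maps to the orbit of $\sigma$ through $\Lambda\to N'/N_\sigma$. The lattice $N_0$ has index $s$ in $\Lambda$ and injects into $N'/N_\sigma$. Hence the image is $T_0z_\sigma$. Moreover $s$ times the degree of the map is the index of $N_0$ in its saturation in $N'/N_\sigma$, which is the stated coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}] Apply Lemma~\ref{lem:degeneration} to $Z'=Z(\tau)\times Z(\tau)$, with $N_0$ the diagonal and $w$ the image of $(v,0)$. Since $T$ acts trivially on $U$, the family $\Gcal$ lies in $(Z(\tau)\times_UZ(\tau))\times\Aaff^1$. It is invariant under the diagonal action of $\That$. So its fibre over $0$ represents $\Delta_\star[Z(\tau)]$ in the equivariant Chow group of the fibre product.

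The cones which contribute are the pairs $\sigma_1,\sigma_2\supseteq\tau$ which satisfy (2), and satisfy (1) modulo $(N_\tau)_\R$. Every vector of $(N_\tau)_\R$ is a difference of two vectors of $\tau$, so the latter condition is equivalent to (1).

Fix such a pair. As $\pi(v)=0$, condition (1) gives $I(\sigma_1)=I(\sigma_2)=I$. The space $(N_{\sigma_1}+N_{\sigma_2})_\R$ contains $v$, so it contains $N_\R$ by genericity. It surjects onto $\R^I$ by flatness. Thus the saturation of $N_{\sigma_1}+N_{\sigma_2}$ is $N\oplus\Z^I$, and the coefficient in Lemma~\ref{lem:degeneration} is $c_{\sigma_1\sigma_2}$.

By (2) we also have $\dim\sigma_1+\dim\sigma_2=n+|I|+\dim\tau$. So the torus $Z^\circ(\sigma_1)\times_{U_I}Z^\circ(\sigma_2)$ has dimension $n+r-\dim\tau=\dim T_0$, and it coincides with the $T_0$-orbit of $(z_{\sigma_1},z_{\sigma_2})$. By Lemma~\ref{lem:main-component} the class of its closure is $[Z(\sigma_1)]\times_I[Z(\sigma_2)]$. Now apply Lemma~\ref{lem:diagonal}.
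\end{proof}

\subsection{The signed rule} We now drop flatness. It suffices to compute $(W_1W_2)(0)$. The value at $\tau$ is obtained by applying the same rule to the toroidal family $Y(\tau)\to D_\tau$, and to the restrictions of $W_1,W_2$ to the star of $\tau$.

Fix $v\in N$ and $a,b\in\Z^r_{>0}$. We take $(v,a,b)$ outside a finite union of proper linear subspaces, which is specified in the proof, and then call it generic. Write $(u,x;u',y)$ for the coordinates on $\Nh\times\Nh$. In the $(x_i,y_i)$-plane consider the \textbf{tripod} with vertex $(a_i,b_i)$ and the following three legs:
\[ \begin{array}{c|ccc}
\text{direction}&(1,1)&(1,0)&(0,1)\\ \hline
\text{sign}&+&-&-\\
\text{form constant on the leg}&x_i-y_i&y_i&x_i
\end{array} \]

\begin{definition} A \textbf{crossing} consists of cones $\sigma_1,\sigma_2\in\Sigma$, a set $J$ with $\dim\sigma_1+\dim\sigma_2=n+|J|$, and a leg of the $i$th tripod for each $i\in J$. We require a point $(u,x;u',y)\in\sigma_1^\circ\times\sigma_2^\circ$ such that
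\begin{enumerate}
\item $u-u'=v$;
\item for $i\in J$, the point $(x_i,y_i)$ lies in the interior of the chosen leg;
\item for $i\notin J$, we have $x_i<a_i$ or $y_i<b_i$.
\end{enumerate}
The difference $u-u'$ and the forms of the chosen legs give a map $N_{\sigma_1}\oplus N_{\sigma_2}\to N\oplus\Z^J$. The \textbf{multiplicity} $c$ of the crossing is the absolute value of its determinant, times the product of the signs of the legs.
\end{definition}

Condition (2) forces $J\subseteq I(\sigma_1)\cap I(\sigma_2)$.

\begin{theorem}\label{thm:signed} For generic $(v,a,b)$ we have
\[ (W_1W_2)(0)=\sum_{\mathrm{crossings}}c\;\iota_\star\big(\iota_\star W_1(\sigma_1)\cdot\iota_\star W_2(\sigma_2)\big), \]
where each product is taken in the corresponding $A^\star D_J$.
\end{theorem}

\begin{example}\label{ex:signed} Let $Y$ be the blowup of $B$ along $D_1\cap D_2$, so that $n=0$ and $r=2$, and let $\epsilon$ be the exceptional ray. Apart from the crossing at the origin, every crossing has $\sigma_1=\sigma_2=\epsilon$ and $J=\{1,2\}$. These are the intersection points of the two tripods drawn in a single plane, and their total multiplicity is $-1$. Thus
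\[ (W_1W_2)(0)=W_1(0)W_2(0)-\iota_\star\big(W_1(\epsilon)W_2(\epsilon)\big). \]
The negative term removes the excess component $Z(\epsilon)\times Z(\epsilon)$ of $Z\times_UZ$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:signed}] By Lemma~\ref{lem:diagonal} it suffices to prove that
\begin{equation}\label{eq:signed} [\Delta]=\sum_{\mathrm{crossings}}c\,[Z(\sigma_1)]\times_J[Z(\sigma_2)]\qquad\text{in }\AT(Z\times_UZ). \end{equation}
Throughout, $\That$ acts diagonally.

\emph{Step 1: correcting the fibre product.} We express the diagonal through exceptional divisors, a device familiar from logarithmic intersection theory; compare \cite{MR}. Let $X_i$ and $Y_i$ be the functions $\chi^{e_i}$ on the two factors of $Z\times Z$. Let $F$ be the blowup of $\Aaff^2$ at the origin. Its rays are the three directions of the tripod. On the $i$th copy of $F$ let $\xi_i,\eta_i$ be the coordinates, $E_i$ the exceptional divisor and $G_i$ the strict transform of $\{\xi_i=\eta_i\}$. For each set $I$ consider the sublattice
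\[ N_0=\{(u,x;u,y;(x_i,y_i)_{i\in I})\}\subseteq N'=\Nh\times\Nh\times(\Z^2)^I, \]
and let $\Gamma_I\subseteq Z\times Z\times F^I$ be the closure of its torus $T_0$. On $\Gamma_I$ we have $\xi_i=X_i$ and $\eta_i=Y_i$, so $\Gamma_I$ is proper over $Z\times Z$. Put $\Gamma=\Gamma_{\{1,\ldots,r\}}$.

The slopes $\xi_i/\eta_i$ give a toric morphism $\Gamma\to(\PP^1)^r$ which is split surjective on tori. It is therefore a product over $\Gm^r$, and its fibre over the identity is integral. This fibre is $\Gamma\cap G_1\cap\cdots\cap G_r$, and it maps birationally onto the diagonal of $Z\times Z$. Substitute $G_i=\dv(X_i-Y_i)-E_i$, expand, and push forward. We obtain
\begin{equation}\label{eq:expand} [\Delta]=\sum_I(-1)^{|I|}\,\Delta_{U_I}^!(\varepsilon_I)\qquad\text{in }\AT(Z\times_UZ), \end{equation}
where $\varepsilon_I\in\AT(Z_I\times Z_I)$ is the pushforward of $\prod_{i\in I}E_i\cdot[\Gamma]$. Since $\Gamma\to\Gamma_I$ is proper and birational, we may compute $\varepsilon_I$ on $\Gamma_I$.

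\emph{Step 2: displacement.} Apply Lemma~\ref{lem:degeneration} to $\Gamma_I$ with $w=(v,a;0,b;0)$. On the resulting family $\Gcal$ we have $X_i=t^{a_i}\xi_i$ and $Y_i=t^{b_i}\eta_i$ for $i\in I$. Hence $\Gcal\cap\bigcap_{i\in I}E_i$ maps properly to $Z_I\times Z_I\times\Aaff^1$. The pushforward of $\prod_{i\in I}E_i\cdot[\Gcal]$ has the same restriction at $t=1$ and at $t=0$. So $\varepsilon_I$, as a class on $Z_I\times Z_I$, can be computed from the fibre of $\Gcal$ over $0$.

The cones of $Z\times Z\times F^I$ have the form $\sigma=\sigma_1\times\sigma_2\times\prod_{i\in I}\theta_i$. The map $(v,a,b)\mapsto w$ surjects onto $N'/N_0=N\oplus(\Z^2)^I$. By genericity we mean that, for all $I$ and $\sigma$, the space $(N_0+N_\sigma)_\R$ contains $w$ only if it equals $N'_\R$. The components of the fibre over $0$ are then entire strata. They correspond to the cones $\sigma$ of dimension $n+2|I|$ for which some point of $\sigma_1^\circ\times\sigma_2^\circ$ satisfies
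\[ u-u'=v,\qquad(x_i-a_i,y_i-b_i)\in\theta_i^\circ\quad\text{for }i\in I. \]

The equivariant pushforward to a point of $E_i\cdot[F(\theta_i)]$ is $0$ if $\theta_i=0$. It is $-1$ for the diagonal ray and $1$ for the other two rays. If $\theta_i$ is two-dimensional it is $e_i$, the weight of a local equation of $E_i$. So we may assume that no $\theta_i$ is zero. Let $J=\{i\in I:\theta_i\text{ is a ray}\}$. The dimension condition becomes $\dim\sigma_1+\dim\sigma_2=n+|J|$, and the coefficient in Lemma~\ref{lem:degeneration} is the absolute determinant of $N_{\sigma_1}\oplus N_{\sigma_2}\to N\oplus\Z^J$. By \eqref{eq:projection} and the self-intersection formula,
\[ \Big(\prod_{i\in I\setminus J}e_i\Big)\cdot\iota_\star\big([Z(\sigma_1)]\times_I[Z(\sigma_2)]\big)=[Z(\sigma_1)]\times_J[Z(\sigma_2)]. \]
The contribution of $\sigma$ to \eqref{eq:expand} is therefore $(-1)^{|I\setminus J|}\,c\,[Z(\sigma_1)]\times_J[Z(\sigma_2)]$, with $c$ defined as for a crossing.

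\emph{Step 3: cancellation.} Fix $\sigma_1,\sigma_2,J$ and legs satisfying the definition of a crossing, except possibly for (3). By genericity the point $(u,x;u',y)$ is unique. For $i\notin J$, the point $(x_i,y_i)$ does not lie on the tripod. Otherwise genericity for $J\cup\{i\}$ would give $\dim\sigma_1+\dim\sigma_2>n+|J|$. Let $K$ be the set of $i\notin J$ with $x_i>a_i$ and $y_i>b_i$. Our data contribute to \eqref{eq:expand} once for each $I$ with $J\subseteq I\subseteq J\cup K$. The signs $(-1)^{|I\setminus J|}$ sum to zero unless $K=\emptyset$, which is condition (3). This proves \eqref{eq:signed}.
\end{proof}

\section{General $T$-varieties}\label{sec:general}

\noindent\textbf{Assumptions for this section:} $X$ a $T$-scheme, complete in the statements about cohomology.

\smallskip\noindent Fix a toroidal envelope $\rho\colon Y\to X$. We write $\Sigma$ and $B$ for the disjoint unions of the fans and bases of its components. A Minkowski weight on $Y$ is one on each component. The stabilisers $H_\sigma$ are taken in $T$. \emph{In this section an infinite index of subgroups is read as zero.}

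\subsection{Matchings}

\begin{definition} A \textbf{matching} between cones $\sigma_1,\sigma_2\in\Sigma$ is a smooth projective variety $C$ with morphisms $\varphi_j\colon C\to D_{\sigma_j}$ which lift to rational maps $s_j\colon C\dashrightarrow Y^\circ(\sigma_j)$ satisfying $\rho s_1=\rho s_2$. Put $d_j=[H_{\sigma_j}:H_{\sigma_1}\cap H_{\sigma_2}]$. A Minkowski weight $W$ on $Y$ is \textbf{matched} if for every matching
\begin{equation}\label{eq:matching} d_1\,\varphi_1^\star W(\sigma_1)=d_2\,\varphi_2^\star W(\sigma_2)\qquad\text{in }A^\star C. \end{equation}
\end{definition}

\begin{maintheorem}\label{thm:main} Let $X$ be a complete $T$-scheme. The map
\[ \gamma\mapsto\big(p_\star(\rho^\star\gamma\cap[Y(\sigma)])\big)_{\sigma\in\Sigma} \]
is an isomorphism from $A^\star X$ onto the graded ring of matched Minkowski weights on $Y$, with the product of Theorem~\ref{thm:product}. It suffices to impose \eqref{eq:matching} for finitely many matchings.
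\end{maintheorem}

\begin{theorem}\label{thm:homology} Let $X$ be any $T$-scheme. Then $A_\star X$ is the quotient of $\bigoplus_{\sigma\in\Sigma}A_{\star-\ell(\sigma)}D_\sigma\otimes\sigma$ by the relations \eqref{eq:rel1} and \eqref{eq:rel2} for $B'=B$, together with
\begin{equation}\label{eq:rel3} d_1\,\varphi_{1\star}\alpha\otimes\sigma_1=d_2\,\varphi_{2\star}\alpha\otimes\sigma_2 \end{equation}
for all matchings $C$ and all $\alpha\in A_\star C$. Again finitely many matchings suffice.
\end{theorem}

\begin{example}\label{ex:main} We continue Examples~\ref{ex:weights} and~\ref{ex:product}. Let $B\subseteq\PP^e$ be a smooth projectively normal variety with hyperplane class $h$, and let $D=B\cap\{f=0\}$ be a smooth quadric section. Consider
\[ X=\{[z:s:t]\in\PP^{e+2}:z\text{ lies in the affine cone over }B,\ st=f(z)\}, \]
where $\Gm$ acts on $s,t$ with weights $1,-1$. This has complexity $\dim B$, and two cone points at $z=0$. Blowing these up gives our family $Y$, and $Y\to X$ contracts the sections $Y(\tau_\pm)$. The matching condition says that $w_\pm$ are pulled back from a point. For $k>0$ we obtain
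\[ A^kX=\{(w,w_1)\in A^{k-1}B\oplus A^{k-1}D:\iota_\star w_1=hw\}. \]
Using $hw|_D=2hw_1$, the product of classes of positive degree becomes
\[ (w,w_1)\cdot(w',w_1')=\big(hww'-\iota_\star(w_1w_1'),\ hw_1w_1'\big). \]
As a check take $B=\PP^3$, so that $X$ is a smooth quadric fourfold. The rulings $l_1,l_2$ of $D$ give the two classes of planes $(h,l_1)$ and $(h,l_2)$. The formula shows that each has self-intersection one and that their product is zero.
\end{example}

\subsection{Descent} We begin with finiteness. Call a set of matchings \textbf{sufficient} if every matching $C'$ admits a rational map to one of its members $C$, between the same cones and compatible with $\varphi_1,\varphi_2$.

\begin{lemma}\label{lem:finite} There is a finite sufficient set of matchings. The identities \eqref{eq:matching} for a sufficient set imply those for all matchings, and likewise for \eqref{eq:rel3}.
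\end{lemma}

\begin{proof} Every point of $Y^\circ(\sigma_1)\times_XY^\circ(\sigma_2)$ has stabiliser $H=H_{\sigma_1}\cap H_{\sigma_2}$. Stratify this scheme by finitely many pieces $C^\circ\times T/H$ with $C^\circ$ a smooth affine variety. Choose smooth projective compactifications $C$ to which the maps $C^\circ\to D_{\sigma_j}$ extend. These are matchings. For any other matching $C'$, the pair $(s_1,s_2)$ sends the generic point into one of the pieces. This gives the required map $C'\dashrightarrow C$.

For the second claim, resolve this map by a birational morphism $C''\to C'$ with $C''$ smooth and projective. The identities pass from $C$ to $C''$. They pass from $C''$ to $C'$ because $A^\star C'\to A^\star C''$ is injective and $A_\star C''\to A_\star C'$ is surjective.
\end{proof}

\begin{lemma}\label{lem:family} Let $C$ be a smooth projective variety with a map $\varphi\colon C\to D_\sigma$. Let $V$ be a $T$-variety with a proper equivariant map $(q,f)\colon V\to C\times_BY$. Suppose that $V$ has a dense open subset $C^\circ\times T/H$ on which $q$ is the projection to an open subset $C^\circ\subseteq C$, and which $f$ maps into $Y^\circ(\sigma)$. Then
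\[ (q,f)_\star[V]=[H_\sigma:H]\cdot[C]\times_{D_\sigma}[Y(\sigma)]. \]
If $Y$ is complete and $\gamma\in A^\star Y$, then $q_\star(f^\star\gamma\cap[V])=[H_\sigma:H]\,\varphi^\star W_\gamma(\sigma)$.
\end{lemma}

\begin{proof} The variety $V$ maps onto the closure of $C\times_{D_\sigma}Y^\circ(\sigma)$. Over each point of $C^\circ$ this map restricts to $T/H\to T/H_\sigma$. The first formula now follows from Lemma~\ref{lem:main-component}. For the second, cap with $\gamma$ and push forward to $C$.
\end{proof}

Given a matching $C$, put $H=H_{\sigma_1}\cap H_{\sigma_2}$ and let $C^\circ$ be the common domain of $s_1,s_2$. The map $(c,t)\mapsto(c,ts_1(c),ts_2(c))$ embeds $C^\circ\times T/H$ in $C\times(Y\times_XY)$. Let $V_C$ be the closure of its image, with projections $q\colon V_C\to C$ and $f_1,f_2\colon V_C\to Y$. Lemma~\ref{lem:family} applies to $(q,f_j)$, with index $d_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}] By Theorem~\ref{thm:kimura}, $A^\star X$ is the subring of those $\gamma\in A^\star Y$ for which $\pr_1^\star\gamma=\pr_2^\star\gamma$ on $Y\times_XY$. In view of Theorems~\ref{thm:weights} and~\ref{thm:product} and Lemma~\ref{lem:finite}, we must show that this equality holds exactly when $W_\gamma$ is matched.

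Suppose that it holds. Then $f_1^\star\gamma=f_2^\star\gamma$ on $V_C$ for every matching $C$, and Lemma~\ref{lem:family} gives \eqref{eq:matching}.

Conversely suppose that $W_\gamma$ is matched. By Proposition~\ref{prop:model} there is a toroidal envelope $Y'\to Y\times_XY$, with base $B'$, such that the two projections $f_1,f_2\colon Y'\to Y$ cover morphisms $B'\to B$. Pullback to $Y'$ is injective by Theorem~\ref{thm:kimura}. By Theorem~\ref{thm:weights} for $Y'$, it therefore suffices to show that the weight of $f_1^\star\gamma-f_2^\star\gamma$ vanishes.

Let $\tau$ be a cone for $Y'$ and let $C$ be a connected component of the corresponding stratum of $B'$. Let $V$ be the part of $Y'(\tau)$ over $C$. It has a dense open subset $C^\circ\times T/H_\tau$, and after shrinking $C^\circ$ each $f_j$ maps this subset into a single stratum $Y^\circ(\sigma_j)$. The section $C^\circ\times\{1\}$ makes $C$ into a matching between $\sigma_1$ and $\sigma_2$, and $H_\tau\subseteq H_{\sigma_1}\cap H_{\sigma_2}$. By Lemma~\ref{lem:family}, the value of the weight at $\tau$ is given on $C$ by
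\[ [H_{\sigma_1}\cap H_{\sigma_2}:H_\tau]\cdot\big(d_1\,\varphi_1^\star W_\gamma(\sigma_1)-d_2\,\varphi_2^\star W_\gamma(\sigma_2)\big)=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}] Theorem~\ref{thm:presentation} describes $A_\star Y$. By Theorem~\ref{thm:kimura} we must show that the relations \eqref{eq:rel3} generate the image of $\pr_{1\star}-\pr_{2\star}$.

Let $C$ be a matching and $\alpha\in A_\star C$. Lemma~\ref{lem:family} gives $f_{j\star}(\alpha\times_C[V_C])=d_j\,\varphi_{j\star}\alpha\otimes\sigma_j$. So each relation lies in the image. Conversely $A_\star(Y\times_XY)$ is generated by invariant subvarieties $V$, by Theorem~\ref{thm:generators}. Such a $V$ has a dense open subset $C^\circ\times T/H$ inside some $Y^\circ(\sigma_1)\times_XY^\circ(\sigma_2)$. As in Lemma~\ref{lem:finite}, this gives a matching $C$ with $V_C\to V$ birational. The image of $[V]$ is then the relation \eqref{eq:rel3} for $\alpha=[C]$.
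\end{proof}

\begin{remark} That $\rho$ is an envelope was used only to apply Theorem~\ref{thm:kimura}. With $\Q$ coefficients, both theorems therefore hold for the single birational model of Proposition~\ref{prop:model}. If $X$ is given by a divisorial fan with simple normal crossings support on a smooth projective base, one can use the contraction-free model of \cite{AHS}. Its fan consists of the Cayley cones of the polyhedral coefficients, and the orbits which are identified in $X$ are listed in \cite[Theorem 10.1]{AH}.
\end{remark}

\subsection{Equivariant theories} For $m\in\Mh$ let $\overline m\in M$ be the induced character of $T$.

\begin{theorem}\label{thm:equivariant} Theorems~\ref{thm:main} and~\ref{thm:homology} describe $A_T^\star X$ and $A^T_\star X$ after two changes. The Chow groups of the strata and of the matchings are tensored with $\Sym M$, and $\delta(m)$ is replaced by $\delta(m)+\overline m$.
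\end{theorem}

\begin{proof} Let $n=\dim T$ and $E=(\Aaff^{d+1}\setminus0)^n$. In any fixed degree and for $d$ large, the equivariant theories of $X$ are the ordinary theories of $X_E=(X\times E)/T$ \cite[Section 2]{EG}. This is a $T$-scheme, and it is complete if $X$ is. The map $Y_E\to X_E$ is a toroidal envelope with the same fans and with base $B\times(\PP^d)^n$. Its mixing collection has Chern classes $\delta(m)+\overline m$. The stratification in Lemma~\ref{lem:finite} induces a stratification of the mixed space, which shows that the matchings $C\times(\PP^d)^n$ are sufficient. Apply the two theorems to $X_E$ and use the projective bundle formula.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Logarithmic Chow rings} Take $N=0$. Proper fans are then the subdivisions $\Sigma$ of the fan of $U$, and the families $Y_\Sigma\to B$ are cofinal among the logarithmic modifications of $(B,D)$. The \textbf{logarithmic Chow ring} is the direct limit of the rings $A^\star Y_\Sigma$.

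Let $\Sigma'$ subdivide $\Sigma$, and let $W$ assign classes $W(\sigma)\in A^\star D_\sigma$ to the cones of $\Sigma$. Its \textbf{refinement} takes the value $W(\sigma)$ on each cone $\sigma'\subseteq\sigma$ with $\dim\sigma'=\dim\sigma$, and the value zero on all other cones of $\Sigma'$. A \textbf{tropical cycle} on $(B,D)$ is a Minkowski weight on some subdivision, taken up to refinement.

\begin{theorem} The logarithmic Chow ring of $(B,D)$ is the ring of tropical cycles, with the product of Theorem~\ref{thm:signed}. A class comes from a given, possibly singular, model $Y_\Sigma$ if and only if its tropical cycle is the refinement of an assignment on $\Sigma$.
\end{theorem}

\begin{proof} Let $\sigma$ be the smallest cone of $\Sigma$ containing $\sigma'\in\Sigma'$. Then $[Y_{\Sigma'}(\sigma')]$ pushes forward to $[Y_\Sigma(\sigma)]$ if the two cones have equal dimension, and to zero otherwise. So Theorem~\ref{thm:weights} identifies pullback with refinement. This proves the first claim and one direction of the second.

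Suppose that the refinement of an assignment $W$ is a Minkowski weight. Given $\tau\in\Sigma$, choose $\tau'\subseteq\tau$ in $\Sigma'$ of the same dimension. Each $\sigma\succ\tau$ contains exactly one $\sigma'\succ\tau'$, and the other cones $\sigma'\succ\tau'$ have weight zero. The conditions at $\tau'$ are thus the conditions for $W$ at $\tau$. So $W$ is a Minkowski weight, and Theorem~\ref{thm:weights} applies.
\end{proof}

The components of a logarithmic expansion of $(B,D)$ are strata of a toroidal family over $B\times\Aaff^1$. They are therefore toroidal families over strata of $B$, and the next statement gives their balancing conditions.

\begin{corollary} Let $Y\to B$ be a toroidal family and $V\subseteq Y$ a closed subscheme of pure codimension $k$ which is proper over $B$. Assume either that $V$ is flat over $[Z/\That]$, or that $Y$ is smooth and $V$ meets all strata properly. Let $V\cdot Y(\sigma)$ be the class of the scheme-theoretic intersection in the first case, and the intersection cycle in the second. Then
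\[ W_V(\sigma)=p_\star(V\cdot Y(\sigma)) \]
is a Minkowski weight of codimension $k$. If $Y$ is smooth and projective, these weights generate $\MW^k(Y)$. In that case balancing and restriction are the only linear constraints on them.
\end{corollary}

\begin{proof} Pull back \eqref{eq:div1} and \eqref{eq:div2} to $V$, using flatness in the first case and the refined product with $[V]$ in the second. Pushing forward gives the two conditions. If $Y$ is smooth and projective, Chow's moving lemma \cite{Roberts} represents every class by a cycle meeting the finitely many strata properly. Now apply Theorem~\ref{thm:weights}.
\end{proof}

\subsection{Horospherical varieties} Let $X$ be a complete horospherical $G$-variety with open orbit $G/H$. Put $P=N_G(H)$ and $T=P/H$. We recall the structure theory; see \cite[Section 2]{BM}. The variety $X$ is given by a coloured fan whose underlying fan $\Sigma$ is complete, and $T$ acts on $X$ by $G$-automorphisms. Forgetting the colours gives an equivariant birational morphism
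\[ \rho\colon Y=G\times^PZ\to X \]
from a toric variety bundle over $G/P$. The colours of a cone $\sigma$ are simple roots, and together with $P$ they determine a parabolic subgroup $P_\sigma\supseteq P$. The cones index the $G$-orbits $O_\sigma\subseteq X$. Each $O_\sigma$ is a torus bundle over $G/P_\sigma$, and its preimage in $Y$ is $Y^\circ(\sigma)=O_\sigma\times_{G/P_\sigma}G/P$.

\begin{theorem} The group $A^kX$ consists of the collections of classes
\[ W(\sigma)\in A^{k-\operatorname{codim}\sigma}(G/P_\sigma)\subseteq A^{k-\operatorname{codim}\sigma}(G/P),\qquad\sigma\in\Sigma, \]
which satisfy the balancing condition in $A^\star(G/P)$. The product is given by Theorem~\ref{thm:product}.
\end{theorem}

\begin{proof} The maps $G/P\to G/P_\sigma$ are Zariski locally trivial, so they and $\rho$ are envelopes. Every matching has $\sigma_1=\sigma_2$, and the matchings $C=G/P\times_{G/P_\sigma}G/P$ form a sufficient set. By Theorem~\ref{thm:kimura}, condition \eqref{eq:matching} for this $C$ says that $W(\sigma)$ comes from $G/P_\sigma$. Apply Theorem~\ref{thm:main}.
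\end{proof}

\subsection{Nef classes} A class $\gamma\in A^kX\otimes\R$ on a complete variety is \textbf{nef} if $\deg(\gamma\cap[V])\geq0$ for every $k$-dimensional subvariety $V$.

\begin{maintheorem}\label{thm:nef} Let $X$ be a complete $T$-variety of complexity at most three. Then every product of nef classes on $X$ is nef. If $X$ is smooth and projective, every nef class is pseudoeffective.
\end{maintheorem}

Over $\mathbb C$ there is an abelian fourfold carrying two nef classes of codimension two with negative product \cite{DELV}. Its product with any smooth projective toric variety shows that both statements fail in complexity four.

\begin{proof} Let $\gamma_1,\gamma_2$ be nef, of codimensions $k_1,k_2$, and let $V$ be a subvariety of dimension $k_1+k_2$. Taking limits under one-parameter subgroups shows that $V$ is rationally equivalent to an effective invariant cycle. So we may assume that $V$ is invariant. Its complexity is at most three. Proposition~\ref{prop:model} then gives a birational morphism $Y\to V$ from a flat toroidal family over a projective base of dimension at most three. The pullback of $\gamma_j$ to $Y$ is nef. Let $W_j$ be its weight.

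We claim that each $W_j(\sigma)$ is nef on $D_\sigma$. Let $C\subseteq D_\sigma$ be a subvariety of dimension $k_j-\ell(\sigma)$. By \eqref{eq:monotone} the scheme $C\times_{D_\sigma}Y(\sigma)$ has dimension at most $k_j$. The refined product is then a proper intersection, and so is effective \cite[Proposition 7.1]{Fulton}. Hence
\[ \deg(W_j(\sigma)\cap[C])=\deg\big(\gamma_j\cap([C]\times_{D_\sigma}[Y(\sigma)])\big)\geq0. \]

By Theorem~\ref{thm:product},
\[ \deg(\gamma_1\gamma_2\cap[V])=\sum_{(\sigma_1,\sigma_2)}c_{\sigma_1\sigma_2}\deg\big(W_1(\sigma_1)\cdot W_2(\sigma_2)\big) \]
with positive coefficients. Each term pairs two nef classes of complementary codimension on a smooth projective scheme of dimension at most three. One of the two has codimension at most one, so it is numerically a limit of effective classes by Kleiman's theorem. Each term is therefore nonnegative, and $\gamma_1\gamma_2$ is nef.

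On a smooth projective variety, the pseudoeffective cone is dual to the nef cone of complementary codimension. So the second statement follows from the first.
\end{proof}

\end{document}
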